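\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Rc}{R_{\mathsf c}}
\newcommand{\Ru}{R_{\mathsf u}}
\newcommand{\RMN}{R_{\mathsf{MN}}}
\newcommand{\RSh}{R_{\mathsf{Sh}}}
\newcommand{\Rwc}{R^\star_{\mathsf{wc}}}
\newcommand{\Rave}{R^\star_{\mathsf{ave}}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\E}{\mathsf{E}}
\allowdisplaybreaks

\begin{document}
\title{Information Theoretic Caching:\\ Exact Tradeoffs and the Limit of Shannon-Type Converses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a server with $N$ files that is connected by a common link to $L$ users with caches, and ask whether any code improves on the scheme of Maddah-Ali and Niesen. First, we prove that this scheme is exactly optimal, at every cache size, in two classes of codes that need not be linear. In the first class, with $N\ge L$, the caches encode each file separately and the delivery is arbitrary. In the second, with $N\ge L(L+1)/2$, the caches are arbitrary and the delivery uses only the requested files. Next, we turn to unrestricted codes. We show that their entropies obey a differential inequality that resembles the heat equation. For large networks in which each cache holds a small fraction of the database, this reduces the multiplicative gap from $2$ to $9\pi^2/64<1.39$, for both the worst case and the average rate. Finally, we construct a polymatroid which shows that Shannon-type inequalities cannot reduce this gap below $\pi^2/8>1.23$. Hence, either some code improves on the scheme of Maddah-Ali and Niesen for arbitrarily large databases, or a proof of its optimality needs non-Shannon inequalities. We do not determine which alternative holds.
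\end{abstract}

\section{Introduction}
A server holds $N$ files of $k$ bits each and serves $L$ users. Before the requests are known, it fills a cache of $k\Rc$ bits at every user. Each user then asks for one file, and the server broadcasts an update of $k\Ru$ bits from which all users must recover their files. Maddah-Ali and Niesen~\cite{MN} showed that the update rate $(L-t)/(t+1)$ is achievable whenever $t=L\Rc/N$ is an integer. Their caches contain plain bits of the files. Can a more elaborate code do better when the database is large? If not, how can this be proved?

An example shows the difficulty. Let $L$ be large, and let each user store a small fraction $\mu=\Rc/N$ of each file, so that the rate above is about $1/\mu$. The usual converse fixes one update and pools the caches of more and more users. The $j$th user contributes the part of its file that the first $j$ caches leave undetermined. If the caches contain plain bits, this part is on average at least about $(1-\mu)^j$, and the contributions add up to about $1/\mu$. Now encode each file by a maximum distance separable (MDS) code, and give distinct coded symbols to distinct users. The contributions fall to $(1-j\mu)^+$, and their sum is about $1/(2\mu)$. Thus a factor of $2$ is lost as soon as coding is allowed inside a file. This is also the best published gap for unrestricted codes~\cite{YMA2}.

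Our first argument reverses the roles of caches and updates. It pools several updates against a single cache, and chooses the requests so that the contributions of different users telescope. This gives the exact tradeoff when the caches encode each file separately (Theorem~\ref{thm:sep}), and when the updates depend only on the requested files (Theorem~\ref{thm:local}).

Our second argument pools caches and updates together and applies to all codes. We regard the remaining entropy of the database as a function of the numbers of revealed updates, caches and files. Decodability bounds the mixed derivative in the first two variables by the derivative in the third. Integrating this inequality against an explicit density gives the asymptotic gap $9\pi^2/64$ (Theorems~\ref{thm:many} and~\ref{thm:gap}). In the other direction, an explicit solution of the same inequality defines a set function that satisfies every Shannon-type inequality of the problem, with a rate below that of~\cite{MN} by the asymptotic factor $\pi^2/8$ (Theorem~\ref{thm:barrier}). The asymptotic value of the best Shannon-type converse is therefore determined within a factor of $9/8$.

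Section~\ref{sec:setup} defines the problem and states the results. Section~\ref{sec:exact} proves the exact tradeoffs, Section~\ref{sec:general} proves the general converse, and Section~\ref{sec:barrier} constructs the polymatroid. Section~\ref{sec:conclusion} discusses what remains open. Two calculations are placed in the appendices.

\subsection{Previous results}
The multiplicative gap between achievable rates and converse bounds was $12$ in~\cite{MN}. Ghasemi and Ramamoorthy~\cite{GR} reduced it to $4$ for the worst case. Lim, Wang and Gastpar~\cite{LWG}, whose static request model we use, obtained $4.7$ for the average rate under uniform requests. Further bounds appear in~\cite{STC,WBW}. Yu, Maddah-Ali and Avestimehr~\cite{YMA2} obtained $2.00884$ for both rates, and $2$ for $N\ge L(L+1)/2$. They also determined the tradeoff as $N\to\infty$ for $L\le5$.

For caches that contain plain bits, the scheme of~\cite{MN} is optimal when $N\ge L$~\cite{WTP}, and the tradeoff is known for all $N$ and $L$~\cite{YMA1}. Coding across files improves on it in several cases with $N\le L$~\cite{MN,GV,CX}. Tuninetti~\cite{Tun} gives converses for row-wise placement, in which different users encode disjoint parts of the database; this class is different from those studied here. She also shows that MDS coding inside the files is strictly useful when some users may be offline.

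The linear program of all Shannon-type inequalities is due to Yeung~\cite{Yeung}. Tian~\cite{Tian} formulated it for caching and solved small instances. For $N=L=3$, Cao and Xu~\cite{CX} obtained bounds for linear codes that this program does not imply. Non-Shannon inequalities~\cite{ZY} are known to be needed in index coding~\cite{SJ}. We know of no earlier result that limits what the program can prove for caching with many files.

\subsection{Notation}
We write $[a:b]$ for the set of integers from $a$ to $b$, and $x^+=\max(x,0)$. For indexed variables, $W^j=(W_1,\ldots,W_j)$ and $W(\Sc)=(W_n:n\in\Sc)$. The integers modulo $N$ are denoted by $\Z_N$. For a function of several real variables, a subscript naming one of its variables denotes a partial derivative.

\section{Problem Setup and Main Results}\label{sec:setup}
The files $W_1,\ldots,W_N$ are independent and uniform on $\{0,1\}^k$. A code consists of
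\begin{itemize}
\item {\em caches} $Z_\ell$, $\ell\in[1:L]$, each a function of $W^N$ with at most $2^{k\Rc}$ values;
\item {\em updates} $M_y$, one for each request vector $y\in[1:N]^L$, where $M_y$ is a function of $W^N$ with at most $2^{k\Ru(y)}$ values; and
\item {\em decoders}, where decoder $\ell$ estimates $W_{y_\ell}$ from $(Z_\ell,M_y,y)$.
\end{itemize}
The rates are achievable if there is a sequence of codes whose error probability tends to zero, for every $y$, as $k\to\infty$. The {\em worst case rate} is $\max_y\Ru(y)$, and the {\em average rate} is the mean of $\Ru(y)$ over uniform $y$. For $\Rc\in[0,N]$, their infima are denoted by $\Rwc(\Rc)$ and $\Rave(\Rc)$.

Put $t=L\Rc/N$. Let $\RMN(\Rc)$ be the piecewise linear function that equals $(L-t)/(t+1)$ at integer $t$. It is achieved by the centralized scheme of~\cite{MN} with memory sharing, so $\Rave\le\Rwc\le\RMN$. Being convex, it is the maximum of its linear pieces:
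\begin{equation}\label{eq:MN}
\RMN(\Rc)+1=\max_{m\in[1:L]}\frac{(L+1)(2m-t)}{m(m+1)}.
\end{equation}
For $\Rc>0$ we have
\begin{equation}\label{eq:MNbounds}
\frac{L+1}{t+1}\le\RMN(\Rc)+1\le\frac{N}{\Rc}.
\end{equation}
The first inequality is the convexity of $1/(t+1)$. The second follows from $t(2m-t)\le m^2$ and $(L+1)m/(m+1)\le L$.

Let $\Ec$ be the set of all symbols $W_n$, $Z_\ell$ and $M_y$. A {\em polymatroid} on $\Ec$ is a nondecreasing submodular set function $h$ with $h(\emptyset)=0$. We define $h(\Ac|\Bc)$ and $I(\Ac;\Bc|\Cc)$ from $h$ as for entropy. We call $h$ a {\em cache polymatroid} of cache size $\Rc$ if, for all $\Sc$, $\ell$ and $y$,
\begin{equation}\label{eq:constraints}
h(W(\Sc))=|\Sc|,\qquad h(\Ec)=N,\qquad h(W_{y_\ell}|Z_\ell,M_y)=0,\qquad h(Z_\ell)\le\Rc.
\end{equation}
Achievable rates give a cache polymatroid with $h(M_y)\le\Ru(y)$. Indeed, the joint entropies divided by $k$ converge along a subsequence, and Fano's inequality gives the third condition. The {\em Shannon bound} $\RSh(\Rc)$ is the minimum of $\max_yh(M_y)$ over all cache polymatroids. This is the linear program of~\cite{Tian}. Its value is the best lower bound on $\Rwc$ that follows from Shannon-type inequalities among the variables in $\Ec$.

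Permutations $\tau$ of the users and $\sigma$ of the files act on $\Ec$ by $W_n\mapsto W_{\sigma(n)}$, $Z_\ell\mapsto Z_{\tau(\ell)}$ and $M_y\mapsto M_{y'}$, where $y'_{\tau(\ell)}=\sigma(y_\ell)$. As in~\cite{Tian}, averaging $h$ over this action gives a {\em symmetric} cache polymatroid. Neither the maximum nor the mean of $h(M_y)$ increases.

\subsection{Exact Tradeoffs}
A code has {\em separable placement} if $Z_\ell=(Z_{\ell,1},\ldots,Z_{\ell,N})$ for every $\ell$, where $Z_{\ell,n}$ is an arbitrary function of $W_n$.

\begin{theorem}[Separable placement]\label{thm:sep}
Let $N\ge L$ and $\Rc\in[0,N]$. The optimal worst case rate of codes with separable placement is $\RMN(\Rc)$. The same holds if the files are divided into at least $L$ groups of equal size and the caches encode each group separately.
\end{theorem}

A code has {\em local delivery} if each $M_y$ is a function of $(W_{y_1},\ldots,W_{y_L})$. Its caches are unrestricted.

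\begin{theorem}[Local delivery]\label{thm:local}
Let $N\ge L(L+1)/2$ and $\Rc\in[0,N]$. The optimal worst case rate of codes with local delivery is $\RMN(\Rc)$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:exact}.

\begin{remark}
Theorem~\ref{thm:sep} contains the optimality theorem of~\cite{WTP} for uncoded placement, with the same range $N\ge L$. For unrestricted codes and large $N$, the lines in~\eqref{eq:MN} with $m=1$ and with $m$ at least about $L/2$ were shown to be converse bounds in~\cite{YMA2}. Under either of our hypotheses, all the lines are converse bounds.
\end{remark}

\subsection{Converse Bounds for Arbitrary Codes}
Let $\rho=64/(9\pi^2)\approx0.7205$.

\begin{theorem}[Many users]\label{thm:many}
Let $L\ge N^N$. If a cache polymatroid of cache size $\Rc$ has $h(M_y)\le\Ru$ for all $y$, then
\[
(\Rc+1)(\Ru+1)\ge\rho\,(N-1/2).
\]
\end{theorem}

Section~\ref{sec:general} contains the proof. By grouping files and users, the bound extends to large networks with any relation between $N$ and $L$, and to the average rate.

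\begin{theorem}[Multiplicative gap]\label{thm:gap}
Consider any sequence of parameters $(N,L,\Rc)$ such that
\begin{equation}\label{eq:regime}
\min\{L,N\}\,\Rc/N\to\infty.
\end{equation}
Then
\[
\limsup\frac{\RMN(\Rc)+1}{\Rave(\Rc)+1}\le\frac{9\pi^2}{64}<1.39.
\]
If also $\Rc/N\to0$, then $\limsup\RMN(\Rc)/\Rave(\Rc)\le9\pi^2/64$. Both statements hold with $\Rwc$ or $\RSh$ in place of $\Rave$.
\end{theorem}

The proof is in Appendix~\ref{app:gap}.

\begin{remark}
Under~\eqref{eq:regime} and $\Rc/N\to0$, the gap given by~\cite{YMA2} is $2$. That result also covers all finite parameters, whereas Theorem~\ref{thm:gap} is asymptotic. The convergence obtained from our proof is slow, because Theorem~\ref{thm:many} uses exponentially many users.
\end{remark}

\subsection{The Limit of Shannon-Type Converses}
\begin{theorem}[Upper bound on the Shannon bound]\label{thm:barrier}
For all $N$, $L$ and $\Rc\in(0,N]$,
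\[
\RSh(\Rc)\le\frac{8}{\pi^2}\cdot\frac{N}{\Rc}.
\]
\end{theorem}

The polymatroid that proves this is constructed in Section~\ref{sec:barrier}.

\begin{corollary}\label{cor:barrier}
If $N\ge L\ge91$ and $\Rc=9N/L$, then $\RSh(\Rc)<\RMN(\Rc)$. Moreover, under~\eqref{eq:regime} and $\Rc/N\to0$,
\[
\frac{\pi^2}{8}\le\liminf\frac{\RMN(\Rc)}{\RSh(\Rc)}\le\limsup\frac{\RMN(\Rc)}{\RSh(\Rc)}\le\frac{9\pi^2}{64}.
\]
\end{corollary}
\begin{IEEEproof}
For $L\ge91$ we have $8L/(9\pi^2)<(L-9)/10$, which gives the first claim. In the limit considered, $\RMN(\Rc)\Rc/N\to1$ by~\eqref{eq:MNbounds}. The second claim then follows from Theorems~\ref{thm:gap} and~\ref{thm:barrier}.
\end{IEEEproof}

\section{Proof of the Exact Tradeoffs}\label{sec:exact}
The scheme of~\cite{MN} has separable placement and local delivery, so only the converses need proof. Letting one cache decode from several updates is a standard device~\cite{MN,STC,YMA2}. In the following lemma, user $\ell$ is also given the first $\ell-1$ files. This makes the sum over the users telescope.

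\begin{lemma}\label{lem:chain}
Let a polymatroid $h$ have elements $W_j$, $Z_\ell$ and $M_i$, with $j,\ell,i\in[1:L]$. Suppose that $h(W^j)=j$, $h(M_i)\le\Ru$ and $h(M_i|W^L)=0$ for all $j$ and $i$. Suppose also that $h(W_{\ell+i-1}|Z_\ell,M_i)=0$ whenever $\ell+i-1\le L$. Then, for every $m\in[1:L]$,
\begin{equation}\label{eq:chain}
\sum_{\ell=1}^LI(Z_\ell;W^L|W^{\ell-1})\ge m(L+1)-\frac{m(m+1)}{2}(\Ru+1).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $m_\ell=\min\{m,L-\ell+1\}$. Then
\begin{align*}
I(Z_\ell;W^L|W^{\ell-1})&\stackrel{(a)}{=}I(Z_\ell;W^L,M^m|W^{\ell-1})\\
&\stackrel{(b)}{\ge}\sum_{i=1}^{m_\ell}I(Z_\ell;W_{\ell+i-1}|M^i,W^{\ell+i-2})\\
&\stackrel{(c)}{=}\sum_{i=1}^{m_\ell}h(W_{\ell+i-1}|M^i,W^{\ell+i-2}).
\end{align*}
Step $(a)$ uses $h(M_i|W^L)=0$. Step $(b)$ is the chain rule in the order $M_1,W_\ell,M_2,W_{\ell+1},\ldots$, with nonnegative terms omitted. Step $(c)$ uses decodability. Now sum over $\ell$. For fixed $i$, the terms with $\ell\in[1:L-i+1]$ add up to
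\[
h(W^L|M^i,W^{i-1})\ge L-(i-1)-i\Ru=L+1-i(\Ru+1).
\]
Summing over $i\in[1:m]$ gives~\eqref{eq:chain}.
\end{IEEEproof}

We apply the lemma to $L$ distinct files $W_{n_1},\ldots,W_{n_L}$. We let $M_i$ be the update for the request vector $y_\ell=n_{\ell+i-1}$, with subscripts read cyclically. It suffices to bound the left hand side of~\eqref{eq:chain} by $t(L+1)/2$, for then
\[
\Ru+1\ge\frac{(L+1)(2m-t)}{m(m+1)},\qquad m\in[1:L],
\]
and $\Ru\ge\RMN(\Rc)$ by~\eqref{eq:MN}.

\subsection{Proof of Theorem~\ref{thm:sep}}
Let $h$ be a limit polymatroid of codes with separable placement and worst case rate $\Ru$. The components of a cache are independent. Hence there are numbers $\mu_{\ell,n}\ge0$ such that
\[
h(Z_\ell|W(\Sc))=\sum_{n\notin\Sc}\mu_{\ell,n},\qquad\sum_{n=1}^N\mu_{\ell,n}\le\Rc.
\]
Condition $h$ on the $N-L$ files that were not chosen. The resulting polymatroid satisfies the hypotheses of Lemma~\ref{lem:chain}, and the left hand side of~\eqref{eq:chain} equals $\sum_{\ell=1}^L\sum_{j=\ell}^L\mu_{\ell,n_j}$. Its average over all choices of $(n_1,\ldots,n_L)$ is at most
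\[
\frac{L(L+1)}{2}\cdot\frac{\Rc}{N}=\frac{t(L+1)}{2}.
\]
This proves the first claim.

For groups of $a$ files, regard each group as one file of $ak$ bits, and serve a request for groups by $a$ updates. This gives a code with separable placement, $N/a\ge L$ files, cache size $\Rc/a$ and rate $\Ru$. The value of $t$ is unchanged, so the first claim applies.

\subsection{Proof of Theorem~\ref{thm:local}}
Local delivery gives $h(M_y|W_{y_1},\ldots,W_{y_L})=0$ for all $y$. This property is preserved by averaging, so we take $h$ symmetric. Lemma~\ref{lem:chain} now applies to $h$ itself, with $n_j=j$. Put
\[
\gamma_j=I(Z_\ell;W_j|W^{j-1})=1-h(W_j|Z_\ell,W^{j-1}),
\]
which does not depend on $\ell$. Symmetry and submodularity give $0\le\gamma_1\le\cdots\le\gamma_N$, and the chain rule gives $\sum_j\gamma_j\le\Rc$. The left hand side of~\eqref{eq:chain} is $\sum_{j=1}^Lj\gamma_j$. With $T=L(L+1)/2$, we claim that
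\begin{equation}\label{eq:steps}
\sum_{j=1}^Lj\gamma_j\le\frac{T}{N}\sum_{j=1}^N\gamma_j.
\end{equation}
The sequence $\gamma$ is a nonnegative combination of the indicators of $\{j>a\}$, $a\in[0:N-1]$, so it suffices to check these. For $a\ge L$ the left hand side of~\eqref{eq:steps} is zero. For $a<L$ the claim reads $T-a(a+1)/2\le T-aT/N$, which holds because $T\le N$. The right hand side of~\eqref{eq:steps} is at most $t(L+1)/2$, as required.

\section{Proof of the General Converse Bound}\label{sec:general}
We prove Theorem~\ref{thm:many} in three steps. We derive difference inequalities from the polymatroid, turn them into differential inequalities, and integrate these.

\subsection{Difference Inequalities}
Discard all but $N^N$ users, fixing the requests of the discarded ones, and then make $h$ symmetric. Label the files by $\Z_N$ and the users by the vectors $a\in\Z_N^N$. For each coordinate $d\in[1:N]$, let $M^{(d)}$ be the update when every user $a$ requests file $a(d)$.

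A {\em configuration} consists of updates $M^{(d_1)},\ldots,M^{(d_u)}$ with distinct coordinates, the caches of distinct users $a_1,\ldots,a_v$, and a set $\Sc$ of files. Its {\em pattern} is the $v\times u$ matrix with entries $a_i(d_j)$.

Two configurations have the same value of $h$ if a file permutation $\sigma$ carries the pattern and file set of the first to those of the second. To see this, mark the second configuration by primes. For each $b\in\Z_N^u$, exactly $N^{N-u}$ users request $b$ at the coordinates $d_j$, and equally many request $\sigma(b)$ at the coordinates $d'_j$. So there is a user permutation $\tau$ that matches these classes and sends each $a_i$ to $a'_i$. The pair $(\tau,\sigma)$ maps the first configuration to the second.

For nonnegative integers with $u+v+x\le N$, let $\Cc(u,v,x)$ be a configuration with
\[
a_i(d_j)=i+j,\qquad\Sc=[1-x:u+v],
\]
where file labels are read modulo $N$. Such a configuration exists, since every vector of requests belongs to some user. Define
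\[
\phi(u,v,x)=N-h(\Cc(u,v,x)).
\]
This is nonnegative, and it vanishes for $u+v+x=N$ because $\Sc$ then contains all files. Set $\phi=0$ for $u+v+x>N$. By~\eqref{eq:constraints},
\begin{equation}\label{eq:initial}
\phi(0,0,x)=(N-x)^+,\qquad N-\phi(1,0,0)\le\Ru+1,\qquad N-\phi(0,1,0)\le\Rc+1.
\end{equation}

\begin{lemma}\label{lem:difference}
For all nonnegative integers $u$, $v$ and $x$,
\begin{align}
\phi(u+2,v,x)+\phi(u,v,x)&\ge2\phi(u+1,v,x),\label{eq:du}\\
\phi(u,v+2,x)+\phi(u,v,x)&\ge2\phi(u,v+1,x),\label{eq:dv}\\
\phi(u+1,v+1,x)+\phi(u,v,x+1)&\ge\phi(u+1,v,x)+\phi(u,v+1,x).\label{eq:duv}
\end{align}
\end{lemma}
\begin{IEEEproof}
If $u+v+x+1\ge N$, the right hand sides vanish. So assume that $u+v+x+2\le N$.

Start from $\Cc(u+2,v,x)$. Obtain $\Ac$ by deleting the last update and file $u+v+2$. Obtain $\Bc$ by deleting the first update and file $1-x$. Up to a shift of the file labels, $\Ac$ and $\Bc$ are both of the form $\Cc(u+1,v,x)$, and $\Ac\cap\Bc$ is of the form $\Cc(u,v,x)$. Submodularity gives~\eqref{eq:du}. Deleting caches in place of updates gives~\eqref{eq:dv}.

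Next start from $\Cc(u+1,v+1,x)$ and delete file $u+v+2$. From the remaining set, obtain $\Ac$ by deleting the last cache and $\Bc$ by deleting the last update. These are of the forms $\Cc(u+1,v,x)$ and $\Cc(u,v+1,x)$. The last cache and the last update together determine file $u+v+2$, so
\[
h(\Ac\cup\Bc)=h(\Cc(u+1,v+1,x)).
\]
The set $\Ac\cap\Bc$ has the files $[1-x:u+v+1]$, and the entries of its pattern lie in $[2:u+v]$. Exchanging the labels $u+v+1$ and $-x$ therefore turns it into $\Cc(u,v,x+1)$. Submodularity gives~\eqref{eq:duv}.
\end{IEEEproof}

\subsection{Differential Inequalities}
For real $u,v,s\ge0$, let $\Phi(u,v,s)=\E\phi(P_1,P_2,P_3)$, where $P_1,P_2,P_3$ are independent Poisson variables with means $u,v,s$. This function is a polynomial times $e^{-u-v-s}$, so it is smooth and all its derivatives are bounded. Differentiating in a Poisson mean replaces $\phi$ by its forward difference in the corresponding variable. Hence Lemma~\ref{lem:difference} gives
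\begin{equation}\label{eq:pde}
\Phi_{uu}\ge0,\qquad\Phi_{vv}\ge0,\qquad\Phi_{uv}\ge-\Phi_s.
\end{equation}
These inequalities are preserved by exchanging $u$ and $v$, and by the scaling $(u,v)\mapsto(\lambda u,v/\lambda)$. Choose $\lambda=\sqrt{(\Rc+1)/(\Ru+1)}$ and put
\[
\Psi(u,v,s)=\tfrac12\Phi(\lambda u,v/\lambda,s)+\tfrac12\Phi(\lambda v,u/\lambda,s).
\]
Then $\Psi$ is symmetric in $u$ and $v$ and satisfies~\eqref{eq:pde}. From~\eqref{eq:initial},
\begin{align}
-\Psi_u(0,0,0)=-\Psi_v(0,0,0)&\le\sqrt{(\Rc+1)(\Ru+1)},\label{eq:slope}\\
-\Psi_s(0,0,s)&=e^{-s}\sum_{j=0}^{N-1}\frac{s^j}{j!}.\label{eq:source}
\end{align}

\subsection{Integration}
The next lemma lets us use the convexity in each variable to control the mixed derivative. It is proved in Appendix~\ref{app:density}.

\begin{lemma}\label{lem:density}
Let $(U,V)$ have the density $(1+v^2/4)^{-3}$ on $\{0<u<v\}$. Then $\E[U+V]=3\pi/4$. Let $\psi$ be a smooth, bounded, symmetric function on $[0,\infty)^2$ with bounded first and second derivatives. If $\psi_{uu}\ge0$, then
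\begin{equation}\label{eq:density}
\E\bigl[\psi(0,0)-\psi+U\psi_u+V\psi_v-2\psi_{uv}\bigr]\ge0,
\end{equation}
where functions without an argument are evaluated at $(U,V)$.
\end{lemma}

For $s>0$, define
\[
\Lambda(s)=s^{-1/2}\E\bigl[\Psi(0,0,s)-\Psi(\sqrt s\,U,\sqrt s\,V,s)\bigr].
\]
The derivatives of $\Psi$ are bounded and $\E[U+V]$ is finite, so we may differentiate and take limits under the expectation. Since $0\le\Psi\le N$, we have $\Lambda(s)\to0$ as $s\to\infty$. By~\eqref{eq:slope},
\begin{equation}\label{eq:Lzero}
\lim_{s\to0}\Lambda(s)\le\frac{3\pi}{4}\sqrt{(\Rc+1)(\Ru+1)}.
\end{equation}
Fix $s$ and let $\psi(u,v)=\Psi(\sqrt s\,u,\sqrt s\,v,s)$. Then
\begin{align*}
\Lambda'(s)&=s^{-1/2}\Psi_s(0,0,s)-s^{-1/2}\E\Psi_s(\sqrt s\,U,\sqrt s\,V,s)\\
&\qquad-\tfrac12s^{-3/2}\E\bigl[\psi(0,0)-\psi+U\psi_u+V\psi_v\bigr]\\
&\stackrel{(a)}{\le}s^{-1/2}\Psi_s(0,0,s)-\tfrac12s^{-3/2}\E\bigl[\psi(0,0)-\psi+U\psi_u+V\psi_v-2\psi_{uv}\bigr]\\
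&\stackrel{(b)}{\le}s^{-1/2}\Psi_s(0,0,s).
\end{align*}
Step $(a)$ uses $-\Psi_s\le\Psi_{uv}=\psi_{uv}/s$, and step $(b)$ is Lemma~\ref{lem:density}. Integrating over $s$ and using~\eqref{eq:source}, we obtain
\[
\lim_{s\to0}\Lambda(s)\ge\sum_{j=0}^{N-1}\frac{\Gamma(j+1/2)}{j!}=\frac{2\,\Gamma(N+1/2)}{\Gamma(N)}\ge2\sqrt{N-1/2}.
\]
The equality follows by induction on $N$. The last inequality follows from the log-convexity bound $\Gamma(N)^2\le\Gamma(N-1/2)\Gamma(N+1/2)$. Comparing with~\eqref{eq:Lzero} and squaring proves Theorem~\ref{thm:many}.

\section{Construction of the Polymatroid}\label{sec:barrier}
We now prove Theorem~\ref{thm:barrier}. For $u,v\ge0$ and real $z$, define
\[
F(u,v,z)=\frac2\pi\int_0^{\pi/2}\bigl(\sqrt{2z^+}\cos\theta-u\bigr)^+\bigl(\sqrt{2z^+}\cos\theta-v\bigr)^+\,d\theta.
\]
The variable $z$ will count the files that are still unknown. The function $F$ is continuous, symmetric and nonincreasing in $u$ and $v$, and nondecreasing in $z$. Direct integration gives
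\begin{equation}\label{eq:Fvalues}
F(0,0,z)=z^+,\qquad F(u,v,0)=0,\qquad F(u,0,N)\ge N-\frac{\sqrt{8N}}{\pi}\,u.
\end{equation}

\begin{lemma}\label{lem:F}
Let $u,v,u_i,v_i,z_i\ge0$ for $i=1,2$, and put $D=u_1v_2+u_2v_1$. For every $z$,
\begin{multline}\label{eq:Fsuper}
F(u+u_1+u_2,\,v+v_1+v_2,\,z-z_1-z_2-D)+F(u,v,z)\\
\ge F(u+u_1,v+v_1,z-z_1)+F(u+u_2,v+v_2,z-z_2).
\end{multline}
\end{lemma}
\begin{IEEEproof}
We first show that, in the sense of distributions on $\{u,v>0\}$,
\begin{equation}\label{eq:Fpde}
F_{uu},F_{vv},F_{zz}\ge0,\qquad F_{uz},F_{vz}\le0,\qquad F_{uv}\ge F_z.
\end{equation}
Fix $\theta$, let $r=\sqrt{2z^+}\cos\theta$, and consider the integrand $e=(r-u)^+(r-v)^+$. It is locally Lipschitz on this domain, and it is convex in $u$ and in $v$. As a function of $z$, it vanishes until $r$ reaches $w=\max\{u,v\}$. From then on it equals $r^2-(u+v)r+uv$, which is nondecreasing and convex in $z$. So $e$ is convex in $z$. The derivative $e_u=-(r-v)^+\mathbf{1}\{r>u\}$ is nonincreasing in $z$, and so is $e_v$. Integration over $\theta$ gives the first five inequalities.

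For the last one, note that for $z>0$,
\[
e_{uv}=\mathbf{1}\{r>w\},\qquad e_z=\frac{r(2r-u-v)}{2z}\mathbf{1}\{r>w\}\le\frac{r(2r-w)}{2z}\mathbf{1}\{r>w\}.
\]
If $w\ge\sqrt{2z^+}$, both derivatives vanish. Otherwise write $w=\sqrt{2z}\cos\theta_0$. Then
\[
F_z\le\frac2\pi\int_0^{\theta_0}\bigl(2\cos^2\theta-\cos\theta_0\cos\theta\bigr)d\theta=\frac{2\theta_0}{\pi}=F_{uv}.
\]
This proves~\eqref{eq:Fpde}.

These inequalities are linear with constant coefficients. Average the translates $F(\cdot+\epsilon\xi)$ over a smooth density of $\xi$ with compact support in $(0,\infty)^3$. The result is smooth, satisfies~\eqref{eq:Fpde} for all $u,v\ge0$, and converges pointwise to $F$ as $\epsilon\to0$. It therefore suffices to derive~\eqref{eq:Fsuper} from~\eqref{eq:Fpde} for smooth $F$. For $\alpha,\beta\in[0,1]$, let
\[
G(\alpha,\beta)=F(u+\alpha u_1+\beta u_2,\;v+\alpha v_1+\beta v_2,\;z-\alpha z_1-\beta z_2-\alpha\beta D).
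\]
With $\zeta_1=z_1+\beta D$ and $\zeta_2=z_2+\alpha D$, we have
\begin{align*}
G_{\alpha\beta}&=u_1u_2F_{uu}+v_1v_2F_{vv}+\zeta_1\zeta_2F_{zz}+D(F_{uv}-F_z)\\
&\qquad-(u_1\zeta_2+u_2\zeta_1)F_{uz}-(v_1\zeta_2+v_2\zeta_1)F_{vz}\ \ge\ 0.
\end{align*}
Integration over the unit square gives~\eqref{eq:Fsuper}.
\end{IEEEproof}

The {\em closure} of a set $\Ac\subseteq\Ec$ is obtained by adding the file $W_{y_\ell}$ for every pair $M_y,Z_\ell\in\Ac$. Let $u(\Ac)$ and $v(\Ac)$ be the numbers of updates and caches in $\Ac$, and let $x(\Ac)$ be the number of files in its closure. With $\lambda=\sqrt{8N}/(\pi\Rc)$, define
\[
h(\Ac)=N-F\bigl(\lambda u(\Ac),\,v(\Ac)/\lambda,\,N-x(\Ac)\bigr).
\]
This function is nondecreasing. It is unchanged by taking closures, so $h(W_{y_\ell}|Z_\ell,M_y)=0$. By~\eqref{eq:Fvalues}, $h(W(\Sc))=|\Sc|$, $h(\Ec)=N$, and
\[
h(Z_\ell)\le\frac{\sqrt{8N}}{\pi\lambda}=\Rc,\qquad h(M_y)\le\frac{\lambda\sqrt{8N}}{\pi}=\frac{8N}{\pi^2\Rc}.
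\]

It remains to show that $h(\Ac)+h(\Bc)\ge h(\Ac\cup\Bc)+h(\Ac\cap\Bc)$. Replacing $\Ac$ and $\Bc$ by their closures can only increase the last term and leaves the others unchanged. So assume that $\Ac$ and $\Bc$, and hence $\Ac\cap\Bc$, are closed. Let $\Ac\setminus\Bc$ contain $a_1$ updates, $b_1$ caches and $z_1$ files, and define $a_2,b_2,z_2$ from $\Bc\setminus\Ac$ in the same way. A file added in the closure of $\Ac\cup\Bc$ must come from an update in one of these two differences and a cache in the other. Thus
\[
x(\Ac\cup\Bc)\le x(\Ac\cap\Bc)+z_1+z_2+a_1b_2+a_2b_1.
\]
Apply Lemma~\ref{lem:F} at the point corresponding to $\Ac\cap\Bc$, with $u_i=\lambda a_i$ and $v_i=b_i/\lambda$. Then $D=a_1b_2+a_2b_1$. Since $F$ is nondecreasing in $z$, submodularity follows. Hence $h$ is a cache polymatroid, and Theorem~\ref{thm:barrier} is proved.

\section{Concluding Remarks}\label{sec:conclusion}
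When $N\ge L(L+1)/2$, a code that improves on the worst case rate of Maddah-Ali and Niesen must both combine different files in its caches and send updates that depend on files nobody requested. Neither feature helps by itself, even with nonlinear coding. With both, the improvement in large networks is at most the factor $9\pi^2/64$.

We have not determined the tradeoff for unrestricted codes. Corollary~\ref{cor:barrier} shows that the optimality of $\RMN$ for large $N$, known for at most five users, cannot be extended to all $L$ by Shannon-type inequalities. We do not claim that the polymatroid of Section~\ref{sec:barrier} is a limit of entropy functions, so it does not by itself give a better code. Since it is explicit, it provides a concrete test: any family of information inequalities that proves the optimality of $\RMN$ must contain one that this polymatroid violates.

\appendices
\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}
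Let $R$ be one of $\Rave(\Rc)$, $\Rwc(\Rc)$ and $\RSh(\Rc)$. The set of cache polymatroids is compact. In each case there is therefore a symmetric cache polymatroid $h$ for which the mean of $h(M_y)$ is at most $R$. We show that
\begin{equation}\label{eq:goal}
\liminf\,(R+1)\Rc/N\ge\rho.
\end{equation}
With~\eqref{eq:MNbounds}, this gives the first statement. If $\Rc/N\to0$, then~\eqref{eq:goal} also gives $R\to\infty$, and the second statement follows.

\noindent{\bf Parameters.} Condition~\eqref{eq:regime} implies $\Rc\to\infty$. Fix $\epsilon\in(0,1/6)$ and put
\[
a=\lceil\epsilon\Rc\rceil,\quad b=\lceil\epsilon N/\Rc\rceil,\quad N_0=\lfloor N/(ab)\rfloor,\quad L_0=N_0^{N_0},\quad J=bL_0.
\]
We have $b\le2N/\Rc$ and, eventually, $a\le2\epsilon\Rc$. Hence $\epsilon^2N\le ab\le4\epsilon N$ and $1\le N_0\le\epsilon^{-2}$. In particular $L_0$ is bounded. It follows that $a\ge L_0$ eventually, and that $J=o(\min\{L,N\})$ by~\eqref{eq:regime}.

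\noindent{\bf Distinct requests.} Let $\beta$ be the probability that a uniform request vector has at least $J$ distinct entries. Read its first $\bar L=\min\{L,N\}$ entries in order. Count the steps at which fewer than $J$ files have been seen and one of them is repeated. The expected count is at most $\bar LJ/N\le J$. If the vector has fewer than $J$ distinct entries, the count exceeds $\bar L-J$. By Markov's inequality, $1-\beta\le J/(\bar L-J)\to0$.

Some $y$ with at least $J$ distinct entries has $h(M_y)\le R/\beta$. By symmetry, every assignment of distinct files to the first $J$ users extends to a request vector whose update satisfies the same bound.

\noindent{\bf Grouping.} Label $abN_0$ of the files by $(n,i,j)\in[1:N_0]\times\Z_a\times[1:b]$, and label the first $J$ users by $(\ell,j)\in[1:L_0]\times[1:b]$. We form a network with $N_0$ files and $L_0$ users. Its file $n$ consists of the $ab$ files $(n,i,j)$, and its cache $\ell$ consists of the $b$ caches of the users $(\ell,j)$.

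For $y\in[1:N_0]^{L_0}$, the new update consists of $a$ original updates, indexed by $i\in\Z_a$. In update $i$, user $(\ell,j)$ requests file $(y_\ell,i+\ell,j)$. These $J$ files are distinct because $a\ge L_0$, so each update can be chosen with value at most $R/\beta$. As $i$ and $j$ vary, the new user $\ell$ recovers all of the new file $y_\ell$.

Condition $h$ on the unlabeled files and divide it by $ab$. This gives a cache polymatroid for the new network, with cache size $\Rc/a$ and with updates of value at most $R/(\beta b)$. By Theorem~\ref{thm:many},
\[
(\Rc+a)(R/\beta+b)\ge\rho\,ab\,(N_0-1/2)\ge\rho\,(N-3ab/2)\ge\rho\,(1-6\epsilon)N.
\]
Since $\Rc+a\le(1+2\epsilon)\Rc$ and $R/\beta+b\le(R+1)/\beta+\epsilon N/\Rc$, we obtain
\[
\liminf\frac{(R+1)\Rc}{N}\ge\rho\,\frac{1-6\epsilon}{1+2\epsilon}-\epsilon.
\]
Letting $\epsilon\to0$ proves~\eqref{eq:goal}.

\section{Proof of Lemma~\ref{lem:density}}\label{app:density}
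Write $q=1+v^2/4$ and $\omega(v)=q^{-3}$. The marginal density of $V$ is $v\omega=-(q^{-2})'$, which has total mass one. Thus $\E V=\int_0^\infty q^{-2}dv=\pi/2$. Given $V$, the variable $U$ is uniform on $(0,V)$, so $\E[U+V]=3\pi/4$.

Let $\Delta$ be the left hand side of~\eqref{eq:density}. We show that
\begin{equation}\label{eq:identity}
\Delta=\int_0^\infty\!\!\int_0^vp(u,v)\,\psi_{uu}(u,v)\,du\,dv,
\end{equation}
where
\[
p(u,v)=-2\omega'u-(3\omega+v\omega')\frac{u^2}{2}=3q^{-4}\,u\Bigl(v-\frac u2+\frac{uv^2}{8}\Bigr).
\]
Since $p\ge0$ for $0\le u\le v$, this proves the lemma.

Put $g(v)=\psi(v,v)$, $f(v)=\psi(0,v)$ and $K(v)=\int_0^v\psi(u,v)\,du$. By symmetry, $\psi_u(v,v)=\psi_v(v,v)=g'(v)/2$. Hence
\[
\int_0^vu\psi_u\,du=vg-K,\qquad\int_0^v\psi_v\,du=K'-g,\qquad\int_0^v\psi_{uv}\,du=g'/2-f'.
\]
Substituting these and integrating by parts in $v$ gives
\begin{align}
\Delta&=\psi(0,0)+\int_0^\infty\omega\,\bigl(-2K+vK'-g'+2f'\bigr)\,dv\nonumber\\
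&=\int_0^\infty\bigl(-(3\omega+v\omega')K+\omega'g-2\omega'f\bigr)\,dv.\label{eq:left}
\end{align}
The boundary terms at infinity vanish because $\omega=O(v^{-6})$. Those at zero cancel $\psi(0,0)$, because $\omega(0)=1$ and $g(0)=f(0)=\psi(0,0)$.

For the right hand side of~\eqref{eq:identity}, let
\[
A(v)=p(v,v)=\tfrac32v^2q^{-3},\qquad B(v)=p_u(v,v)=\tfrac34v^3q^{-4}.
\]
We have $p(0,v)=0$, $p_u(0,v)=-2\omega'$ and $p_{uu}=-(3\omega+v\omega')$. Two integrations by parts in $u$ give
\[
\int_0^vp\,\psi_{uu}\,du=\tfrac12Ag'-Bg-2\omega'f-(3\omega+v\omega')K.
\]
Now integrate over $v$, and integrate the first term by parts. As $A$ vanishes at zero and at infinity, the coefficient of $g$ becomes
\[
-\tfrac12A'-B=-\tfrac32vq^{-4}\bigl(1-v^2/2\bigr)-\tfrac34v^3q^{-4}=-\tfrac32vq^{-4}=\omega'.
\]
The result agrees with~\eqref{eq:left}, which proves~\eqref{eq:identity}.

\end{document}
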